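# The volatility of a Lévy-driven SDE from low-frequency data: identifiability, minimax rates and adaptive Bayesian inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate $\sigma$ in $dX_t=\sigma(X_{t-})\,dL_t$ from observations at a fixed time step. For a large class of self-decomposable drivers on the $d$-dimensional torus, we prove that the transition kernel determines $\sigma$, with two-sided stability estimates. The minimax rate over Sobolev balls is $n^{-s/(2s+d)}$ for locally stable drivers. For gamma and variance gamma drivers it is $(\log^2 n/n)^{s/(2s+1)}$. One prior attains these rates exactly, without knowledge of $s$. For the gamma-driven equation on the half-line we obtain the same minimax rate without periodicity.

## 1. Introduction

Let $L$ be a Lévy process with known law, and let
$$dX_t=\sigma(X_{t-})\,dL_t,\qquad \sigma=e^{\theta}. \tag{1}$$
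Belomestny, Gugushvili, Schauer and Spreij [1] initiated nonparametric Bayesian inference for $\sigma$. They take $L$ to be a gamma process, replace $\sigma$ by $\sigma/n$, and observe the whole path. For known Hölder smoothness $s\le1$ they obtain the rate $n^{-s/(2s+1)}$. Their last section raises the problems of discrete observations and of other drivers. In both problems their explicit likelihood is lost.

We treat both problems together. The sampling step $\Delta>0$ is fixed and there is no scaling, so $\sigma(X)$ is not approximately constant between observations.

**Previous results.**

- For discretely observed equations such as (1), there is a developed parametric theory when $\Delta\to0$ [2,3,4].
- For fixed $\Delta$, nonparametric rates are known for Lévy processes themselves [5]. Sparse sampling of linear equations with additive Lévy noise is studied in [6].
- For jump diffusions with fixed $\Delta$, Koskela, Spanò and Jenkins [7] prove weak posterior consistency. They assume a unit Brownian part, give no rate, and do not prove identifiability.
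- For scalar diffusions without jumps, and with unknown drift as well, Gobet, Hoffmann and Reiß [8] found the minimax rates. Nickl and Söhl [9] proved posterior contraction. Nickl [10] proved identifiability and consistency in higher dimensions. These works use self-adjoint differential generators, whereas the generator of (1) is nonlocal and in general not self-adjoint.

To our knowledge, no nonparametric rate for $\sigma$ in (1) was known at fixed $\Delta$ for any infinite-activity driver. No general identifiability theorem was known either.

**What is new.** We prove identifiability and stability (Theorem A), exact minimax rates (Theorem B), and adaptive posterior contraction at those rates (Theorem C). Theorem D treats the gamma-driven equation on the half-line.

The proofs rest on three observations.

1. The derivative of the generator with respect to $\theta$ is again a Markov generator. Hence a perturbation of $\theta$ that preserves the invariant density has constant sign.
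2. A perturbation of constant sign that preserves the invariant density changes the trace of the generator on an eigenspace of the transition operator. Time aliasing cannot hide this change.
3. For gamma drivers, averaging over the unobserved times of the small jumps produces a logarithmic loss of information.

Using stationarity and commutation to identify a generator goes back to Hansen and Scheinkman [11]. Passing from stability to posterior contraction follows the general strategy of [10].

## 2. Results

### Drivers

Write $Ee^{i\xi\cdot L_t}=e^{-t\psi(\xi)}$ for $\xi\in\mathbb R^d$. Put $\phi(\xi)=\partial_u\psi(e^u\xi)|_{u=0}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. We always assume:

**(A)** $\phi$ is a Lévy exponent. On some nonempty open cone, its Lévy measure dominates a continuous positive density.

The first sentence expresses self-decomposability: $\phi$ is the exponent of the background driving process of $L_1$ [12]. In dimension one, (A) holds if the Lévy density is $k(z)/|z|$, where $k$ is $C^1$ and nonincreasing in $|z|$ on each half-line, and $k'\ne0$ throughout one of them.

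We also assume one of the following.

**(S) Locally stable case.** $\psi=m+r$, where $m$ is continuous and positively homogeneous of degree $\alpha\in(0,2]$. We require $\operatorname{Re}m>0$ off the origin, and $m$ real if $d\ge2$. For some $0<\eta\le\min(1,\alpha)$ and all $j\ge0$,
$$\big|\partial_u^j r(e^u\xi)|_{u=0}\big|\le C_j\langle\xi\rangle^{\alpha-\eta}.$$

This covers isotropic stable processes of index below 2 in every dimension. For $d=1$ it covers non-Gaussian strictly stable, inverse Gaussian and normal inverse Gaussian processes. It also covers tempered stable (CGMY) processes of index in $(0,1)\cup(1,2)$, without drift if the index is below 1. A nondegenerate Brownian motion may be added to any of these.

**(G) Gamma case.** Here $d=1$ and $L$ is the sum of its jumps, with Lévy measure
$$\nu(dz)=a_\pm|z|^{-1}e^{-b_\pm|z|}\,dz\quad\text{on }\pm z>0,$$
where $a_\pm\ge0$, $b_\pm>0$ and $\lambda=a_++a_->0$. This covers gamma, variance gamma and bilateral gamma processes, and (A) holds automatically. In this case we set $\alpha=0$ and $\eta=1$.

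### The experiment on the torus

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ carry normalised Lebesgue measure. Write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_t$ for the $H^t$ norm. Fix
$$s_0>d/2+\max(1,\alpha),\qquad M>0,\qquad \Theta=\{\theta\text{ real}:\|\theta\|_{s_0}\le M\}.$$
For $\theta\in\Theta$ the function $\sigma$ is Lipschitz, so (1) defines a Markov process on $\mathbb T^d$. By Lemma 3, it has a time-$\Delta$ transition density $p_\theta$ and a unique invariant density $\pi_\theta$. We observe $X_0,X_\Delta,\dots,X_{n\Delta}$ in stationarity, with law $\mathbb P_\theta$.

Let $\ell(K)=1$ in case (S) and $\ell(K)=\log(e+K)$ in case (G). Define
$$\rho(\theta,\theta')^2=\iint\big(\sqrt{p_\theta}-\sqrt{p_{\theta'}}\big)^2,\qquad \|h\|_\star^2=\sum_k\frac{|\hat h_k|^2}{\ell(|k|)^2},\qquad |h|_K=\|h\|+K\|h\|_{-1}.$$
Constants may depend on $L,\Delta,s_0,M$, and on $s,R,x_0$ where these appear.

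**Theorem A (identifiability and stability).** For all $\theta,\theta'\in\Theta$ and $K\ge1$,
$$c\,\|\theta-\theta'\|_\star\le\rho(\theta,\theta')\le C\,\frac{|\theta-\theta'|_K}{\ell(K)}.$$
In particular, $p_\theta$ determines $\theta$ for every $\Delta>0$. In case (S), $\rho(\theta,\theta')\asymp\|\theta-\theta'\|$.

Put $\varepsilon_n=(\ell(n)^2/n)^{s/(2s+d)}$.

**Theorem B (minimax rate).** For every $s>d/2+\max(1,\alpha)$ and $R>0$, as $n\to\infty$,
$$\inf_{\hat\theta}\sup_{\|\theta\|_s\le R}\mathbb E_\theta\|\hat\theta-\theta\|^2\asymp\varepsilon_n^2 .$$

Let $V_K$ be the space of real trigonometric polynomials with frequencies $|k|\le K$. Put $\mathcal W_0=V_1$ and $\mathcal W_j=V_{2^j}\ominus V_{2^{j-1}}$. Draw independently:

- an integer $J\ge0$, with probability proportional to $\exp(-2^{Jd})$;
- standard exponential variables $\zeta_j$;
- functions $\upsilon_j$, uniform on the unit $L^2$ ball of $\mathcal W_j$.

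Let $\Pi$ be the law of $\sum_{j\le J}\zeta_j\upsilon_j$, conditioned on $\Theta$. This is a variant of the block prior of Gao and Zhou [13]. The posterior is formed with the exact likelihood.

**Theorem C (adaptive posterior contraction).** For every $s>s_0$ and $R>0$ there is $C$ such that
$$\sup_{\|\theta_0\|_{s_0}\le M/2,\ \|\theta_0\|_s\le R}\mathbb E_{\theta_0}\,\Pi\big(\|\theta-\theta_0\|>C\varepsilon_n\mid X_0,\dots,X_{n\Delta}\big)\le C/n .$$

### The experiment on the half-line

**Theorem D.** Let $L$ be a gamma process and let $X$ solve (1) on $[0,\infty)$ with $X_0=0$. Observe $n$ independent copies of the sequence $Y_i=\min(X_{i\Delta},1)$, $i\ge1$. Let $s>3/2$, $R>0$ and $I=[x_0,1]$ with $0<x_0<1$. Then
$$\inf_{\hat\theta}\sup_{\|\theta\|_{H^s[0,1]}\le R}E_\theta\|\hat\theta-\theta\|_{L^2(I)}^2\asymp\Big(\frac{\log^2n}{n}\Big)^{2s/(2s+1)}.$$
The first two observations of each path suffice to attain this rate.

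The same rates hold for $\sigma$, since $\theta$ is uniformly bounded. We do not treat an unknown drift or an unknown driver. The lower constant in Theorem A comes from compactness and is not explicit.

## 3. The generator and the transition density

We use three standard facts about Sobolev spaces; see [14] for the first two.

- Multiplication by an $H^{s_0}$ function is bounded on $H^t$ for $|t|\le s_0$.
- There is $N$ such that $\|F(\theta)\|_{s_0}\le C\|F\|_{C^N}$ for all $\theta\in\Theta$.
- An operator bounded on $H^{1/4}$ and on $H^{-1/4}$ is bounded for $\|\cdot\|_\star$. Indeed, its dyadic frequency blocks have norms $O(2^{-|i-j|/4})$, and Schur's test applies.

An operator has *order $\gamma$* if it maps $H^{t+\gamma}$ to $H^t$ for all $|t|\le s_0$, with bounds uniform over $\Theta$. Fourier multipliers are written $b(D)$. Adjoints refer to Lebesgue measure, and $f_{\le N}$ is a Fourier partial sum.

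**Lemma 1.** Suppose $|\partial_u^jb(u,k)|\le C_j\langle k\rangle^\gamma$ for all $j$, locally uniformly in $u$. Then
$$b(\theta,D)f(x)=\sum_k b(\theta(x),k)\hat f_ke^{ik\cdot x}$$
has order $\gamma$. If $\theta_i\to\theta$ uniformly within $\Theta$, these operators converge in norm from $H^{t+\gamma}$ to $H^t$ for $|t|<s_0$.

*Proof.* Cut $b$ off in $u$ outside the common range of the functions in $\Theta$, and expand it in a Fourier series in $u$. This gives $b(\theta,D)=\sum_je^{ij\omega\theta}b_j(D)$, where $\sup_k\langle k\rangle^{-\gamma}|b_j(k)|$ decays faster than every power of $j$. The norms $\|e^{ij\omega\theta}\|_{s_0}$ grow polynomially, so the series converges. The last claim follows by interpolation and dominated convergence. ∎

For $\theta,\theta'\in\Theta$ put $h=\theta-\theta'$ and $\theta_\epsilon=\theta'+\epsilon h$. Primes mark objects belonging to $\theta'$. The generator $A$ of (1) has symbol $-\psi(e^{\theta(x)}k)$. Therefore
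$$A-A'=hB,\qquad\text{where $B$ has symbol }-\int_0^1\phi(e^{\theta_\epsilon(x)}k)\,d\epsilon. \tag{2}$$
The operator $B$ is also defined when $\theta=\theta'$.

In case (S), Lemma 1 shows that $A$ and $B$ have the form
$$G=-g\,m(D)+\mathcal R,\qquad g>0,\quad \|g^{\pm1}\|_{s_0}\le C,\quad \mathcal R\text{ of order }\alpha-\eta. \tag{3}$$
Here we reset $m(0)=1$ and absorb the change in $\mathcal R$.

In case (G), $\phi(\xi)=\lambda-\sum_\pm a_\pm b_\pm/(b_\pm\mp i\xi)$. Thus $B$ has the form (3) with $g=\lambda$ and $m=1$. Taking $\theta'=0$ in (2) gives
$$A=-\psi(D)+V,\qquad V+\lambda\theta\ \text{ of order }-1. \tag{4}$$

Inverting the leading term in (3) gives, for $0\le t\le s_0$,
$$\|u\|_{t+\alpha}\lesssim\|Gu\|_t+\|u\|_{t+\alpha-\eta},\qquad \|u\|_t\lesssim\|G^*u\|_{t-\alpha}+\|u\|_{t-\eta}. \tag{5}$$
In both inequalities, finiteness of the right side implies finiteness of the left.

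Finally, there is $\kappa>0$ such that, for $G\in\{A,B\}$ and smooth $f$,
$$f\ge0,\ f(x)=0\quad\Longrightarrow\quad Gf(x)\ge\kappa\int f. \tag{6}$$
To see this, choose a closed cube of side $2\pi$ inside the cone in (A). For bounded $u$, the Lévy measure of $\phi(e^u\cdot)$ dominates a fixed multiple of Lebesgue measure on this cube. The Lévy–Khintchine formula gives (6) for $B$. For $A$, use $\psi(\xi)=\psi(\xi/e)+\int_{-1}^0\phi(e^u\xi)\,du$.

**Lemma 2.** The operator $A$, with domain $\mathcal D=\{f\in L^2:\psi(D)f\in L^2\}$, generates a strongly continuous semigroup $P_t$ on $L^2$. It is the transition semigroup of (1), and it is uniformly bounded on $L^2$ and on $\mathcal D$ for $t\le\Delta$.

In case (S), for $j\ge0$ and $t_0>0$, the operators
$$A^jP_t:L^2\to H^{s_0+\alpha},\qquad (A^jP_t)^*:L^2\to H^{s_0}$$
are uniformly bounded for $t_0\le t\le\Delta$.

In case (G), $P_t$ and $P_t^*$ are uniformly bounded on $H^r$ for $|r|\le s_0$ and $t\le\Delta$. If $\lambda t\le1/2$, then $P_t=e^{-t\psi(D)}U_t$, where $U_t^{\pm1}$ are uniformly bounded on $L^2$ and $U_t-e^{-\lambda t\theta}$ is compact.

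*Proof.* In case (S), $g\,m(D):H^\alpha\to L^2$ is bijective. Its numerical range in $L^2(dx/g)$ lies in a fixed sector of half-angle less than $\pi/2$. The remainder $\mathcal R$ has relative bound zero, uniformly over $\Theta$. Hence $A$ generates an analytic semigroup, with $\|A^jP_t\|\le C_jt^{-j}$ for $t\le\Delta$ [15, III.2]. Iterating (5), simultaneously for all $j$, gives the smoothing bounds.

In case (G), (4) is a bounded perturbation of $-\psi(D)$ on each $H^r$, $|r|\le s_0$. This gives generation and the $H^r$ bounds. Since $|e^{t\psi(k)}|\asymp\langle k\rangle^{\lambda t}$, the operators $W_t=e^{t\psi(D)}Ve^{-t\psi(D)}$ are bounded and strongly continuous on $L^2$ for $\lambda t\le1/2$. Let $\dot U_t=W_tU_t$ and $U_0=1$. Then $U_t$ is invertible, and $e^{-t\psi(D)}U_t$ solves the Duhamel equation that defines $P_t$.

Considering $|l|\le|k|/2$ and $|l|>|k|/2$ separately, and using $|\psi'(\xi)|\lesssim\langle\xi\rangle^{-1}$, we obtain
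$$\langle k+l\rangle^{1/2}\big|e^{t(\psi(k+l)-\psi(k))}-1\big|\lesssim\langle l\rangle.$$
Also $\sum_l\langle l\rangle|\hat\theta_l|\le C$. With (4), this shows that $W_t+\lambda\theta$ maps $L^2$ boundedly into $H^{1/2}$. The same is then true of
$$U_t-e^{-\lambda t\theta}=\int_0^te^{-\lambda(t-r)\theta}(W_r+\lambda\theta)U_r\,dr,$$
which is therefore compact.

In both cases, let $f\in H^{s_0}$ and $u=(z-A)^{-1}f$ with $z$ large. Then $u$ and $\psi(D)u$ lie in $H^{s_0}$; in case (S) this follows from (5). So $u_{\le N}\to u$ and $Au_{\le N}\to Au$ uniformly. Itô's formula gives $u(x)=\int_0^\infty e^{-zt}E_xf(X_t)\,dt$. Uniqueness of Laplace transforms identifies the semigroups. ∎

Write $P=P_\Delta$. By (2),
$$P_t-P_t'=\int_0^tP_r\,hB\,P'_{t-r}\,dr\quad\text{on }\mathcal D. \tag{7}$$

In case (G) we also use the path likelihood, as in [1]. Let $(t_j,z_j)$ be the jumps of $L$ on $[0,\Delta]$. Put $\beta_j=b_\pm|z_j|$ according to the sign of $z_j$. Then $\Sigma=\sum_j\beta_j$ has the Gamma$(\lambda\Delta,1)$ law. We have $E_xf(X_\Delta)=E[Z^x_\theta f(x+L_\Delta)]$, where
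$$Z_\theta^x=\exp\Big\{\sum_j\beta_j\big(1-e^{-\theta(x+L_{t_j-})}\big)-\lambda\int_0^\Delta\theta(x+L_t)\,dt\Big\}. \tag{8}$$
Moreover,
$$ce^{-C\Sigma}\le Z^x_\theta\le Ce^{\tau_0\Sigma}\qquad\text{whenever }1-e^{-\|\theta\|_\infty}\le\tau_0<1. \tag{9}$$
Indeed, (8) is the stochastic exponential that changes the jump compensator $\nu$ into its image under $z\mapsto\sigma(x+L_{t-})z$. It is a true martingale by the integrable bound (9). Girsanov's theorem [16, III.3] and uniqueness for (1) give the formula.

**Lemma 3.** There is a probability density $q\ge c$, with a bounded convolution power $q^{*j_0}$, such that
$$cq(y-x)\le p_\theta(x,y)\le Cq(y-x).$$
In case (S) we can take $q=1$. The invariant density is unique, with $c\le\pi\le C$ and $\|\pi\|_{s_0}\le C$. The $j$-step densities satisfy
$$|p^{(j)}(x,y)-\pi(y)|\le Ce^{-cj}\qquad(j\ge j_0). \tag{10}$$

*Proof. Case (G).* Let $q$ be the density of $L_\Delta$ modulo $2\pi$. Tilting by $e^{\tau\Sigma}$, $\tau<1$, replaces $b_\pm$ by $(1-\tau)b_\pm$. A wrapped gamma density of shape $a$ is comparable to $1+z^{a-1}$ on $(0,2\pi)$, whatever its rate. Taking convolutions, each tilted wrapped law is comparable to $q$. Now use (9). A convolution power is bounded once one of its shape parameters reaches 1.

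*Case (S).* By Lemma 2, $P_{\Delta/2}$ maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$. Hence $p\le C$.

For the lower bound put $A^\circ f=Af-\kappa\int f$. Evaluating at a minimum point and using (6) gives
$$\min\,(z-A^\circ)u\le(z+\kappa)\min u$$
for smooth real $u$, and by approximation for $u\in H^{s_0+\alpha}$. By (5), this applies to $u=(z-A^\circ)^{-1}f$ with $f\in H^{s_0}$ and $z$ large. So the resolvent of $A^\circ$ preserves positivity, and so does its semigroup $P_t^\circ$.

Since $(A^\circ)^*1\in H^{s_0-\alpha}\subset L^\infty$, Gronwall's inequality gives $\int P_t^\circ f\ge e^{-Ct}\int f$ for $f\ge0$. Duhamel's formula and $P_t1=1$ now give
$$Pf=P^\circ_\Delta f+\kappa\int_0^\Delta\Big(\int P_t^\circ f\Big)dt\ge c\int f.$$

*Both cases.* Doeblin's theorem and $p^{(j_0)}\le C$ give a unique $P$-invariant density, the bounds $c\le\pi\le C$, and (10). By uniqueness $P_t^*\pi=\pi$ for all $t$, so $A^*\pi=0$.

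In case (S), (5) gives $\|\pi\|_{s_0}\le C$. In case (G), $\bar\psi(D)\pi=V^*\pi$. Hence $\pi=\pi_{\le N}+T\pi$, where $T=(1_{\{|\cdot|>N\}}/\bar\psi)(D)V^*$. For a large fixed $N$, the norm of $T$ is at most $1/2$ on both $L^2$ and $H^{s_0}$. The Neumann series gives the bound. ∎

In particular,
$$\rho(\theta,\theta')^2\asymp\iint\frac{(p-p')^2(x,y)}{q(y-x)}\,dx\,dy. \tag{11}$$

## 4. The upper bound in Theorem A

### Case (S)

By (11), $\rho$ is comparable to the Hilbert–Schmidt norm $\|P-P'\|_{HS}$. We use the inequality $\|hT\|_{HS}\le\|h\|\,\|T\|_{L^2\to L^\infty}$, and split (7) at $\Delta/2$.

For $r\le\Delta/2$, Lemma 2 gives $\|P_rhBP'_{\Delta-r}\|_{HS}\lesssim\|h\|$.

For the other half put $Q_t=\int_0^tP'_r\,dr$. Since $A'Q_t=P_t'-1$, the operators $BQ_t$ are uniformly bounded on $L^2$. Integration by parts on $\mathcal D$ gives
$$\int_0^{\Delta/2}P_{\Delta-t}hBP_t'\,dt=P_{\Delta/2}hBQ_{\Delta/2}+\int_0^{\Delta/2}AP_{\Delta-t}hBQ_t\,dt.$$
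For $\Delta/2\le t\le\Delta$ and $j=0,1$, Lemma 2 gives $\|A^jP_th\|_{HS}=\|h(A^jP_t)^*\|_{HS}\lesssim\|h\|$. Hence $\rho\lesssim\|h\|$. ∎

### Case (G)

For bounded measurable $F$ on $\mathbb T\times\mathbb R$, put
$$\mathcal J_\theta(F)=E\int Z^x_\theta F(x,L_\Delta)\,dx,\qquad \Phi=\|F(\cdot,L_\Delta)\|.$$

**Lemma 4.** There is $\tau_1\in[0,1)$ such that, for all $K\ge1$,
$$|\mathcal J_\theta(F)-\mathcal J_{\theta'}(F)|\lesssim\big(E[e^{\tau_1\Sigma}\Phi^2]\big)^{1/2}\,|h|_K/\ell(K).$$
If $\|\theta\|_\infty,\|\theta'\|_\infty\le1/4$, we can take $\tau_1=0$.

*Proof.* Choose $\tau_0<\tau<1$, with $\tau_0$ as in (9) for all $\theta\in\Theta$, and set $\tau_1=\tau_2=\tau$. Under the smallness condition, take instead $(\tau_0,\tau,\tau_1,\tau_2)=(\frac14,\frac13,0,\frac23)$. In both cases $\tau_1+\tau_2=2\tau$.

Differentiating (8) gives
$$\mathcal J_\theta(F)-\mathcal J_{\theta'}(F)=\int_0^1E\int F(x,L_\Delta)\,Z^x_{\theta_\epsilon}S^x_\epsilon\,dx\,d\epsilon, \tag{12}$$
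where, with $g=he^{-\theta_\epsilon}$,
$$S_\epsilon^x=\sum_j\beta_j\,g(x+L_{t_j-})-\lambda\int_0^\Delta h(x+L_t)\,dt.$$
Fix $\epsilon$ and drop it from the notation. Let $N=2\sqrt K$. Call a jump *small* if $|z_j|\le N^{-1/2}$, and let $W$ be the sum of the $\beta_j$ over small jumps.

*Removing the small jumps from the weight.* Let $\bar Z$ be (8) for the path with its small jumps deleted. Let $\bar S$ be $S$ with the sum restricted to large jumps, but with the path $L$ unchanged. Since $\theta_\epsilon$ is Lipschitz,
$$|Z-\bar Z|\lesssim e^{\tau_0\Sigma}(1+\Sigma)W.$$
With norms taken in $x$, we also have $\|S\|\lesssim(1+\Sigma)\|h\|$ and $\|S-\bar S\|\lesssim W\|h\|$. So replacing $ZS$ by $\bar Z\bar S$ in (12) costs at most
$$C\|h\|\,E[e^{\tau\Sigma}\Phi W]. \tag{13}$$

*Averaging over the jump times.* Given all jump sizes, the variables $u_j=t_j/\Delta$ are independent and uniform on $[0,1]$. Let $\mathcal G$ be generated by all the sizes and by the times of the large jumps. Both $F(x,L_\Delta)$ and $\bar Z$ are $\mathcal G$-measurable.

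Each small jump occurs before time $u\Delta$ with probability $u$, independently. Therefore
$$\big|E[e^{ikL_{u\Delta-}}\mid\mathcal G]\big|^2=\prod_{j\text{ small}}\big(1-2u(1-u)(1-\cos kz_j)\big)=:\Gamma_k(u).$$
By Parseval's identity, $E[g(\cdot+L_{u\Delta-})\mid\mathcal G]$ has $L^2$ norm $\Upsilon_g(u)=(\sum_k|\hat g_k|^2\Gamma_k(u))^{1/2}$. Thus
$$\|E[\bar S\mid\mathcal G]\|\le\sum_{j\text{ large}}\beta_j\Upsilon_g(u_j)+\lambda\Delta\int_0^1\Upsilon_h(u)\,du.$$
Now use $\bar Z\lesssim e^{\tau_0\Sigma}$ and integrate out the times of the large jumps. This gives
$$\Big|E\int F\bar Z\bar S\,dx\Big|\lesssim\int_0^1E\big[e^{\tau\Sigma}\Phi\,(\Upsilon_g(u)+\Upsilon_h(u))\big]\,du. \tag{14}$$

*The logarithm.* Let $\tilde E$ denote expectation after tilting by $e^{\tau_2\Sigma}$. The jump sizes then form a Poisson process whose intensity is at least $\Delta\nu$ and at most $C\,dz/|z|$. Hence $\tilde EW^2\lesssim1/N$. For $|k|>N$,
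$$\int_{|z|\le N^{-1/2}}(1-\cos kz)\,\nu(dz)\gtrsim\int_0^{\sqrt N}\frac{1-\cos w}{w}\,dw\gtrsim\log N.$$
The Poisson exponential formula gives $\tilde E\Gamma_k(u)\le N^{-2cu(1-u)}$ for such $k$. Consequently,
$$\int_0^1\big(\tilde E\Upsilon_g(u)^2\big)^{1/2}du\le\|g_{\le N}\|+\|g\|\int_0^1N^{-cu(1-u)}du\lesssim N\|h\|_{-1}+\frac{\|h\|}{\log N}.$$
The same bound holds for $\Upsilon_h$. Apply Cauchy–Schwarz to (13) and (14), splitting $2\tau=\tau_1+\tau_2$. Since $N\lesssim K/\ell(K)$ and $\log N\asymp\ell(K)$, the lemma follows. ∎

If $F$ is periodic in its second argument, the proof of Lemma 3 gives $E[e^{\tau_1\Sigma}\Phi^2]\lesssim\iint F^2q$. Duality and (11) give the upper bound in Theorem A.

## 5. The lower bound in Theorem A

Since $P$ is not self-adjoint, we first have to show that it has a nontrivial eigenvalue. We use the following completeness theorem [17, XI.9, Corollary 31].

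> Let $T$ be a closed, densely defined operator on a Hilbert space, with a resolvent in the Schatten class of exponent $p$. Suppose finitely many rays divide the plane into sectors of angle less than $\pi/p$. Suppose that along each ray $(T-z)^{-1}$ exists for large $|z|$ and has norm $O(|z|^{-1})$. Then the generalised eigenvectors of $T$ span a dense subspace.

**Lemma 5.** $P$ is compact and has an eigenvalue $\mu\notin\{0,1\}$.

*Proof.* Compactness follows from Lemma 2. In case (S) put $T=-A$. In case (G) put $T=P_t^{-1}=U_t^{-1}e^{t\psi(D)}$, where $\Delta/t$ is an integer and $\lambda t\le1/2$.

In both cases $T=a\,m_1(D)+\mathcal K$ on $H^\beta$ for some $\beta>0$, where:

- $a$ is continuous and positive;
- $\mathcal K:H^\beta\to L^2$ is compact;
- $m_1$ is positively homogeneous of degree $\beta$, nonzero off the origin, and nonnegative if $d\ge2$.

The values of $m_1$ lie on at most two rays. We claim that on every other ray $z=re^{i\gamma}$, for large $r$,
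$$\|u\|_\beta+r\|u\|\lesssim\|(T-z)u\|. \tag{15}$$

Suppose not. Then there are $r_j\to\infty$ and $u_j$ with $\|u_j\|_\beta+r_j\|u_j\|=1$ and $(T-z_j)u_j\to0$. Put $w_j=r_ju_j$. Since $u_j\rightharpoonup0$ in $H^\beta$, we get
$$m_1(D)u_j-e^{i\gamma}a^{-1}w_j\to0\quad\text{in }L^2.$$
In particular $w_j\rightharpoonup0$.

If $d=1$, let $Q$ project onto the positive frequencies or onto the nonpositive ones. If $d\ge2$, let $Q=1$. The commutator $[Q,a^{-1}]$ is compact, since it has finite rank when $a^{-1}$ is a trigonometric polynomial. Apply $Q$ and pair with $Qw_j$. This gives $e^{i\omega}x_j-e^{i\gamma}y_j\to0$, where $e^{i\omega}\ne e^{i\gamma}$, $x_j\ge0$ and $y_j=\langle a^{-1}Qw_j,Qw_j\rangle\ge0$. Hence $y_j\to0$ for each choice of $Q$, so $w_j\to0$. Then $u_j\to0$ in $H^\beta$, a contradiction.

The operator $T-z:H^\beta\to L^2$ is Fredholm of index zero, so (15) makes it invertible. Its inverse lies in the Schatten class for every $p>d/\beta$. The completeness theorem shows that $T$ has infinitely many eigenvalues, and hence a nonconstant eigenfunction $f$. Then $Pf=\mu f$ with $\mu\ne0$, and (10) rules out $\mu=1$. ∎

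**Step 1: stability up to a compact term.** We have
$$(1-P^*)(\pi-\pi')=(P-P')^*\pi'.$$
By (11) and Cauchy–Schwarz, the right side has $L^2$ norm $O(\rho)$. By (10), $1-P^*$ has a uniformly bounded inverse on mean-zero functions. Thus
$$\|\pi-\pi'\|\lesssim\rho(\theta,\theta'). \tag{16}$$
Stationarity and (2) give
$$B^*(h\pi)=A'^*(\pi'-\pi). \tag{17}$$
In case (S), apply (5) with $t=0$. In case (G), use $B^*=-\lambda+\mathcal R^*$ and $\|A'^*f\|_\star\lesssim\|f\|$. Dividing by $\pi$, we get in both cases
$$\|h\|_\star\lesssim\rho(\theta,\theta')+\|h\|_{-\eta}. \tag{18}$$

**Step 2: a limiting direction.** Suppose the lower bound fails. Then there are pairs $\theta_i\ne\theta_i'$ with $\rho(\theta_i,\theta_i')/\|h_i\|_\star\to0$. Put $v_i=h_i/\|h_i\|_\star$, and fix $s_1$ with $d/2+1<s_1<s_0$.

Along a subsequence, $\theta_i\to\theta$ and $\theta_i'\to\theta'$ in $H^{s_1}$, with limits in $\Theta$, and $v_i\to v$ in $H^{-\eta}$. By (18), $v\ne0$. From now on, objects without the index $i$ refer to the limits.

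By (16), Section 4 and Lemma 3, $\pi_i\to\pi$ in $H^{s_1}$. Divide (17) by $\|h_i\|_\star$, test against trigonometric polynomials, and use (16) and Lemma 1. This gives
$$B^*(v\pi)=0. \tag{19}$$
By (5), $v\in H^{s_0}$.

**Step 3: $v$ has constant sign.** By (6) and approximation, every real $u\in H^{s_0+\alpha}$ satisfies
$$\max Bu\ge\kappa\Big(\int u-\min u\Big)\ge0.$$
So the kernel of $B:H^{s_0+\alpha}\to H^{s_0}$ consists of the constants, and its range contains no strictly negative function.

By (3), $B$ is Fredholm of index zero. Its range therefore has codimension one, and by (19) it equals $\{f:\int fv\pi=0\}$. If $v$ changed sign, this hyperplane would contain a strictly negative function. So $v$ has constant sign. Replacing $v$ by $-v$ if necessary, assume $v\ge0$, and put $\mathcal C=vB$.

For a complex trigonometric polynomial $f$, apply (6) to $|f(\cdot)-f(x)|^2$. This gives
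$$B|f|^2(x)-2\operatorname{Re}\big(\bar f(x)Bf(x)\big)\ge\kappa\Big\|f-\int f\Big\|^2.$$
Integrate against $v\pi$ and use (19):
$$2\operatorname{Re}\langle\mathcal Cf,f\rangle_{L^2(\pi)}\le-\kappa\Big(\int v\pi\Big)\Big\|f-\int f\Big\|^2. \tag{20}$$
This extends by continuity to all $f\in\mathcal D$.

**Step 4: a trace identity.** Let $\mathcal H$ be the generalised eigenspace of $P$ for the eigenvalue $\mu$ of Lemma 5. It is finite-dimensional and invariant under $P_t$, so $\mathcal H\subset\mathcal D$. It contains no nonzero constant. We show that
$$\mathcal C\mathcal H\subset\mathcal H,\qquad \operatorname{Re}\operatorname{tr}(\mathcal C|_{\mathcal H})=0. \tag{21}$$
This contradicts (20), summed over an $L^2(\pi)$-orthonormal basis of $\mathcal H$.

*Suppose $\theta\ne\theta'$.* By Section 4, $\rho(\theta,\theta')=0$, so $P=P'$. Then $\mathcal H$ is invariant under both $A$ and $A'$. Taking determinants in $e^{\Delta A}|_{\mathcal H}=e^{\Delta A'}|_{\mathcal H}$ shows that their traces on $\mathcal H$ have equal real parts. Since $\mathcal C=\pm(A-A')/\|h\|_\star$, (21) follows.

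*Suppose $\theta=\theta'$.* For trigonometric polynomials $f$ and $w$, (7) gives
$$\int_0^\Delta\big\langle v_iB_iP'_{i,\Delta-t}f,\ P_{i,t}^*w\big\rangle\,dt=\frac{\langle(P_{i,\Delta}-P'_{i,\Delta})f,w\rangle}{\|h_i\|_\star}\longrightarrow0. \tag{22}$$
By (7), both $P_{i,t}$ and $P'_{i,t}$ converge strongly to $P_t$. For fixed $0<t<\Delta$, Lemma 2 bounds $P'_{i,\Delta-t}f$ in $H^{s_0+\alpha}$ and $P^*_{i,t}w$ in $H^{s_0}$. These sequences therefore converge in $H^{s_1+\alpha}$ and $H^{s_1}$ respectively. With Lemma 1, the integrand in (22) converges.

The integrand is also uniformly bounded. In case (G) this follows from Lemma 2. In case (S), use $\|v_i\|=1$, $\|B_iP'_{i,\Delta-t}f\|\le C$, and $|P_{i,t}^*w|\le CP^*_{i,t}\pi_i=C\pi_i$.

Dominated convergence and density now give
$$\int_0^\Delta P_t\,\mathcal C\,P_{\Delta-t}f\,dt=0\qquad(f\in\mathcal D). \tag{23}$$
On $\mathcal H$ the semigroup extends to a group. For $f\in\mathcal H$ and $r\ge0$, replace $f$ by $P_{-r}f$ in (23) and apply $P_r$. This gives $\int_r^{r+\Delta}P_t\mathcal CP_{\Delta-t}f\,dt=0$. Differentiating at $r=0$ yields $P\mathcal Cf=\mathcal CPf$, so $\mathcal C\mathcal H\subset\mathcal H$.

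Finally, restrict (23) to $\mathcal H$, multiply on the right by $P_{-\Delta}$, and take the trace. We obtain $\Delta\operatorname{tr}(\mathcal C|_{\mathcal H})=0$. This proves (21) and Theorem A. ∎

## 6. Proofs of Theorems B and C

By Theorem A, $\theta\mapsto p_\theta$ is continuous in $L^1$, so the likelihood has a jointly measurable version.

**Lemma 6.** Let $\Lambda=d\mathbb P_\theta/d\mathbb P_{\theta'}$ and $\rho=\rho(\theta,\theta')$. Then
$$\mathbb E_{\theta'}\Lambda^{1/2}\le Ce^{-cn\rho^2},\qquad \mathbb E_{\theta'}\Lambda^2\le Ce^{Cn\rho^2}.$$

*Proof.* Put $H(x)=\int(\sqrt p-\sqrt{p'})^2(x,y)\,dy$, so that $H\le2$ and $\int H=\rho^2$. The operator $T$ with kernel $\sqrt{pp'}\ge c$ satisfies $T1=1-H/2$. Hence $T^21\le1-c\rho^2/2$. Iterating gives the first bound.

The ratios $p/p'$ and $\pi/\pi'$ are bounded. Taylor expansion gives $\int(p/p')^4p'\,dy\le e^{C_0H(x)}$. With $\Xi=C_0\sum_{i<n}H(X_{i\Delta})$, it follows that $\mathbb E_{\theta'}[\Lambda^4e^{-\Xi}]\le C$.

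Split $\Xi$ into residue classes modulo $j_0$. Hölder's inequality and $p'^{(j_0)}\le C$ give $\mathbb E_{\theta'}e^{\Xi}\le(1+C\rho^2)^n$. Cauchy–Schwarz gives the second bound. ∎

Choose $K=2^J$ with $K^{2s+d}\asymp n/\ell(n)^2$, and put $\delta=K^{-s}/\ell(K)$. Then
$$n\delta^2\asymp K^d,\qquad \ell(n)\delta\asymp K^{-s}\asymp\varepsilon_n.$$

**Proof of Theorem C.** We use the testing method of [18]. It suffices to consider large $n$.

*Prior mass.* Let $\theta_{0,j}$ be the component of $\theta_0$ in $\mathcal W_j$, and let $n_j=\dim\mathcal W_j\asymp2^{jd}$. Put $\delta_j=K^{-s}4^{j-J}$. Choose $r_j=C2^{-js}$ so that $r_j\ge\|\theta_{0,j}\|+\delta_j$ for $j\le J$.

Consider the event that the prior selects level $J$ and that $\|\zeta_j\upsilon_j-\theta_{0,j}\|\le\delta_j$ for all $j\le J$. On this event,
$$|\theta-\theta_0|_K\lesssim\sum_{j\le J}2^{J-j}\delta_j+K^{-s}\lesssim K^{-s}, \tag{24}$$
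and $\|\theta\|_{s_0}\le M/2+CK^{s_0-s}\le M$.

Restricting to $\zeta_j\in[r_j,2r_j]$, we see that the $j$th condition has probability at least $cr_j(\delta_j/2r_j)^{n_j}$. Moreover,
$$\sum_{j\le J}n_j\log(3r_j/\delta_j)\lesssim\sum_{j\le J}2^{jd}(1+J-j)\lesssim K^d. \tag{25}$$
By Theorem A, the set $\mathcal B=\{\theta:\rho(\theta,\theta_0)\le C\delta\}$ therefore has prior mass at least $e^{-CK^d}$.

*The normalising constant.* Let $\mathcal Z=\int(d\mathbb P_\theta/d\mathbb P_{\theta_0})\,d\Pi$. Jensen's inequality and Lemma 6 give
$$\mathbb E_{\theta_0}\mathcal Z^{-1}\le\Pi(\mathcal B)^{-1}\sup_{\theta\in\mathcal B}\mathbb E_{\theta_0}\frac{d\mathbb P_{\theta_0}}{d\mathbb P_\theta}\le e^{C_1K^d}.$$
So $\mathcal Z\ge e^{-(C_1+1)K^d}$ outside an event of probability at most $e^{-K^d}$.

Let $K'$ be a sufficiently large fixed dyadic multiple of $K$. Then $\Pi(V_{K'}^c)\le e^{-(C_1+2)K^d}$.

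*Tests.* For $i\ge1$ consider the shell
$$\{\theta\in\Theta\cap V_{K'}:\ i\delta<\rho(\theta,\theta_0)\le(i+1)\delta\}.$$
By the lower bound in Theorem A, its $L^2$ diameter is $O(i\delta\,\ell(K'))$.

For fixed $\xi\in(0,1)$, a volume comparison covers the unit $L^2$ ball of $V_{K'}$ by at most
$$\prod_{|k|\le K'}\frac C\xi\Big(1+\frac{K'}{\langle k\rangle}\Big)\le e^{C_\xi K^d}$$
balls of $|\cdot|_{K'}$-radius $\xi$. Apply the upper bound in Theorem A and rename $\xi$. The shell then splits into at most $e^{C_\xi K^d}$ cells of $\rho$-diameter at most $\xi i\delta$.

Choose a point $\theta_1$ in each cell, and reject $\theta_0$ when $\theta_1$ has the larger likelihood. By Lemma 6, the errors at $\theta_0$ and $\theta_1$ are at most $Ce^{-ci^2n\delta^2}$. By Cauchy–Schwarz and Lemma 6, the error at any other point of the cell is at most $C\exp\{(C\xi^2-c)i^2n\delta^2/2\}$.

Fix $\xi$ small, and take the maximum of these tests over all cells with $i\ge i_0$. For a large constant $i_0$, the resulting test has type I error at most $e^{-K^d}$. Its type II error on these shells is at most $e^{-(C_1+2)K^d}$.

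*Conclusion.* Combining these bounds by Fubini's theorem,
$$\mathbb E_{\theta_0}\Pi\big(\rho(\theta,\theta_0)>i_0\delta\mid\text{data}\big)\le4e^{-K^d}\lesssim1/n.$$
Finally, $\|\theta-\theta_0\|\le\ell(n)\|\theta-\theta_0\|_\star+2M/n$. Theorem A completes the proof. ∎

**Proof of Theorem B.** Choose an admissible $s_0<s$ and $M=2R$. By Theorem C and Jensen's inequality, the posterior mean has squared risk $O(\varepsilon_n^2)$.

For the lower bound, consider the $L^2$ ball of radius $c_0K^{-s}$ in $\mathcal W_J$. For small $c_0$ it lies in the parameter class. By volume comparison, it contains $2^{n_J}$ points separated by $c_0K^{-s}/2$.

By Theorem A, each of these points has $\rho(\theta,0)\lesssim c_0\delta$. Lemma 6 gives
$$\mathrm{KL}(\mathbb P_\theta,\mathbb P_0)\le\log\mathbb E_0\Lambda^2\le C+Cc_0^2K^d.$$
Since $n_J\asymp K^d$, Fano's inequality [19] gives the result for small $c_0$. ∎

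## 7. Proof of Theorem D

The data depend only on $\theta|_{[0,1]}$. By Sobolev extension, and after changing $R$, we may regard $\theta$ as $2\pi$-periodic with $\|\theta\|_s\le R$. Take $s_0=s$ and $M=R$.

In this section the process and the operators act on $\mathbb R$. Norms are taken on $\mathbb R$, except for $|h|_K$ and the norms of periodic functions.

Let $\bar p_\theta$ be the transition density and $\bar q$ the density of $L_\Delta$. By (9),
$$\bar p_\theta(x,y)\asymp\bar q(y-x)\asymp(y-x)^{\lambda\Delta-1}\qquad(0<y-x\le1). \tag{26}$$
Put $h_I=h1_I$ and
$$\rho_I(\theta,\theta')^2=\iint_{x,y\in I,\ x<y}\frac{(\bar p-\bar p')^2(x,y)}{\bar q(y-x)}\,dx\,dy.$$

**Lemma 7.** $\|h_I\|_\star\lesssim\rho_I(\theta,\theta')\lesssim|h|_K/\ell(K)$ for all $K\ge1$.

*Proof.* The upper bound follows from Lemma 4 by duality, because $\Sigma$ is bounded on $\{L_\Delta\le1\}$.

Periodic $H^{s_0}$ functions are multipliers on $H^t(\mathbb R)$ for $|t|\le s_0$. So Lemma 1, formulas (2)–(4), and Lemma 2 apart from compactness hold on $\mathbb R$, with Fourier integrals replacing series. The factorisation in Lemma 2 applies equally to the adjoint semigroup. By duality, $P$ and $P^*$ map $H^{-\gamma}$ boundedly into $L^2$ for some $0<\gamma\le1/4$. Also, $1_I$ is a multiplier on $H^t$ for $|t|<1/2$ [14], and hence for $\|\cdot\|_\star$.

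*An estimate up to a compact term.* Generators commute with their semigroups, so
$$P\,hB-hB\,P'=A(P-P')-(P-P')A'.$$
Each operator here is one-sided: its output on $(x,\infty)$ depends only on its input on $(x,\infty)$. Compression to $I$ therefore respects products. With $\mathcal E=1_I(P-P')1_I$ and $f,w\in C_c^\infty(x_0,1)$, the identity and its adjoint give
$$h_IBP'f=1_I\big[P(h_IBf)-A\mathcal Ef\big]+\mathcal EA'f,$$
$$1_IB^*(h_IP^*w)=1_I\big[P'^*B^*(h_Iw)-A'^*\mathcal E^*w\big]+\mathcal E^*A^*w.$$
By Cauchy–Schwarz, $\mathcal E$ and $\mathcal E^*$ map $L^\infty$ to $L^2$ with norm $O(\rho_I)$. The operators $A$ and $A'^*$ are bounded from $\|\cdot\|$ to $\|\cdot\|_\star$, and $B^*=-\lambda+\mathcal R^*$. Hence, for fixed $f$ and $w$,
$$\|h_IBP'f\|_\star+\|h_IP^*w\|_\star\lesssim\rho_I+\|h_I\|_{-\gamma}. \tag{27}$$

The operator $B$ is a jump generator with total rate $\lambda$ and bounded jump density. Let $f\ge0$ be nonzero and supported in $(x_0,x_0+\epsilon)$. By (26),
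$$BP'f(x_0)\le-\lambda P'f(x_0)+C\int_{x_0}^\infty P'f\le(-c+C\epsilon)\int f(y)(y-x_0)^{\lambda\Delta-1}dy.$$
Fix $\epsilon$ small and fix such an $f$. The functions $BP'f$ are uniformly Lipschitz, so $|BP'f|\ge c$ on a fixed interval $[x_0,x_0+\epsilon']$.

Next fix a nonzero $w\ge0$ supported in $(x_0,x_0+\epsilon'/2)$. By (26), $P^*w\ge c$ on $[x_0+\epsilon',1]$. Thus $(BP'f)^2+(P^*w)^2\ge c$ on $I$.

It follows that $h_I$ is a combination of the two products in (27) with uniformly Lipschitz coefficients. Therefore
$$\|h_I\|_\star\lesssim\rho_I+\|h_I\|_{-\gamma}. \tag{28}$$

*Removing the compact term.* Fix a real $\chi\in C_c^\infty(x_0,1)$ and put $\omega=\int_0^1e^{-\lambda\Delta\theta_\epsilon}d\epsilon$. For small $r>0$, apply (12) to
$$F(x,z)=\frac{\chi(x)}{\omega(x)}\,\frac{1\{z\le r\}}{\Pr(L_\Delta\le r)}.$$
The left side of (12) is at most $C_{\chi,r}\,\rho_I$ in absolute value. After translating the variable $x$, the right side equals $\int h_IG_r$, up to the normalisation of Lebesgue measure, where
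$$G_r(y)=\int_0^1E\Big[\sum_j\beta_je^{-\theta_\epsilon(y)}f_\epsilon(y-L_{t_j-})-\lambda\int_0^\Delta f_\epsilon(y-L_t)\,dt\ \Big|\ L_\Delta\le r\Big]d\epsilon$$
and $f_\epsilon(x)=\chi(x)Z^x_{\theta_\epsilon}/\omega(x)$.

On $\{L_\Delta\le r\}$ we have $\Sigma=O(r)$ and $Z^x_{\theta_\epsilon}=e^{-\lambda\Delta\theta_\epsilon(x)}+O(r)$. Moreover, $Z^x_{\theta_\epsilon}$ is uniformly Lipschitz in $x$ on this event. So $G_r+\lambda\Delta\chi$ is supported in $I$, is uniformly Lipschitz, and has supremum norm $O(r)$. By interpolation its $H^{1/2}$ norm is $O(\sqrt r)$. Thus
$$\Big|\int h_I\chi\Big|\le C_{\chi,r}\,\rho_I+C_\chi\sqrt r\,\|h_I\|_\star. \tag{29}$$

Suppose $\rho_I/\|h_I\|_\star\to0$ along a sequence of pairs. A subsequence of $h_I/\|h_I\|_\star$ converges in $H^{-\gamma}$, and by (28) its limit is nonzero. By (29), the limit is supported at the two endpoints of $I$. No nonzero element of $H^{-\gamma}$ has finite support when $\gamma<1/2$. This contradiction proves the lemma. ∎

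**Upper bound.** Take $K$ and $\delta$ as in Section 6, with $d=1$. Cover the $j$th block of the Sobolev ball at precision $\delta_j$, for each $j\le J$. By (24), (25) and Lemma 7, the parameter class has a $C\delta$-net for $\rho_I$ with at most $e^{CK}$ points.

Let $k_\theta$ be the conditional likelihood of $Y_2$ given $Y_1\in[x_0,1)$. It includes an atom at 1, whose mass is bounded below. By (26), all the $k_\theta$ are uniformly comparable. Their squared Hellinger distances $H^2$, integrated over $I$, are comparable to $\rho_I^2$.

Let $\hat\theta$ maximise the product of these likelihoods over the net, using the paths with $Y_1\in[x_0,1)$. Let $\theta_1$ be a net point closest to the truth $\theta$, and let $\theta_2$ be any other net point. For each value of $Y_1$ in $[x_0,1)$,
$$\int k_\theta\sqrt{\frac{k_{\theta_2}}{k_{\theta_1}}}=\int\sqrt{k_{\theta_1}k_{\theta_2}}+\int(k_\theta-k_{\theta_1})\Big(\sqrt{\frac{k_{\theta_2}}{k_{\theta_1}}}-1\Big)\le1-\tfrac14H^2(\theta_1,\theta_2)+CH^2(\theta,\theta_1).$$
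The density of $Y_1$ is bounded above and below on $[x_0,1)$. Markov's inequality therefore gives
$$\Pr\nolimits_\theta(\hat\theta=\theta_2)\le\exp\{-cn\rho_I(\theta_1,\theta_2)^2+Cn\delta^2\}.$$
By a union bound, $\rho_I(\hat\theta,\theta)\lesssim\delta$ outside an event of probability $e^{-K}$.

Put $h=\hat\theta-\theta$. Since $\|h_I\|_{1/4}\le C$, splitting frequencies at $n^4$ gives $\|h_I\|\lesssim\ell(n)\|h_I\|_\star+1/n$. Lemma 7 now gives squared risk $O(\varepsilon_n^2)$.

**Lower bound.** Fix an integer $l\ge2\pi/|I|$. As in the proof of Theorem B, choose at least $e^{cK}$ functions $\vartheta\in\mathcal W_J$ of norm at most $c_0K^{-s}$, separated by $c_0K^{-s}/2$. This time use only frequencies divisible by $l$. The period is then at most $|I|$. So for every common shift $a$, the functions $\vartheta(\cdot+a)$ are separated in $L^2(I)$ by a constant multiple of $c_0K^{-s}$.

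Let $\chi^2_\vartheta(x)$ be the chi-square divergence of $\bar p_\vartheta(x,\cdot)$ from $\bar q(\cdot-x)$. Lemma 4 with $\tau_1=0$ and duality give $\int_{\mathbb T}\chi^2_\vartheta\lesssim c_0^2\delta^2$.

Apply the chain rule, and (9) on $[0,i\Delta]$. The Kullback–Leibler divergence of one observed path under $\vartheta(\cdot+a)$ from its law under $0$ is then at most
$$\sum_{i\ge0}C^{i+1}E\big[\chi^2_\vartheta(a+L_{i\Delta})\,1\{L_{i\Delta}<1\}\big].$$
Since $\Pr(L_t<1)\le b_+^{\lambda t}/\Gamma(\lambda t+1)$, the average of this sum over $a\in\mathbb T$ is $O(c_0^2\delta^2)$.

Hence there is a shift $a$ for which the divergence of the full sample, averaged over the hypotheses, is $O(c_0^2n\delta^2)=O(c_0^2K)$. Fano's inequality with small $c_0$ completes the proof. ∎
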